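\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\prk}{prk}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{On the maximal phase rank of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase rank of an $n\times m$ array of angles is the least rank of a complex matrix whose entries have these arguments. We determine its maximal value up to an error $o(n)$ whenever $m/n\to\infty$, and up to $O(\sqrt{n\log n})$ whenever $m\geq n^2$. If $m/n\to\infty$ and $\log m=o(n)$, the answer is $(3/4+o(1))n$, and it is attained by a random array. The upper bound holds also for square matrices. Along the way we compute the volume of the coamoeba of a generic linear space.
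\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\mathbb{Z}$. The \emph{phase rank} of a matrix $\Theta\in\T^{n\times m}$ is defined as
\[
\prk(\Theta)=\min\big\{\rank M \,\big\vert\, M\in(\C^*)^{n\times m},\ \Arg(M)=\Theta\big\},
\]
where $\Arg$ takes the argument of each entry. This complex counterpart of the sign rank was introduced by Goucha and Gouveia \cite{GG}. The \emph{coamoeba} of a variety $V\subset\C^N$ is the set $\mathcal{A}'(V)=\Arg(V\cap(\C^*)^N)$. Thus $\prk(\Theta)\leq r$ says that $\Theta$ belongs to the coamoeba of the variety $D_r$ of matrices of rank at most $r$.

Most of what is known concerns corank one. Square matrices of full phase rank have been studied as ray-nonsingular patterns \cite{MOTD}, and none exist for $n\geq5$, see \cite{LMST} and \cite{LMS}. The $3\times3$ matrices of phase rank two were characterized in \cite{GG}. We are concerned with the problem of how large the phase rank can be, that is, of determining
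\[
R(n,m)=\max_{\Theta\in\T^{n\times m}}\prk(\Theta),\qquad n\leq m.
\]
If $\mathcal{A}'(D_r)$ is the whole torus, then comparing dimensions gives $2r(n+m-r)\geq nm$. The resulting lower bound is $(1-1/\sqrt2)n$ for square matrices, and it never exceeds $n/2$. The general upper bounds known to us are derived from the corank one case and have the form $n-o(n)$. In contrast, Alon, Frankl and R\"odl \cite{AFR} showed that the sign rank of a square matrix is at most $(1/2+o(1))n$.

Let $h(x)=-x\log_2x-(1-x)\log_2(1-x)$ be the binary entropy.

\begin{definition}\label{dfn:xi}
We denote by $\xi=\xi(n,m)$ the number in $[0,1/2]$ for which
\[
h(\xi)=\max\Big(0,\,1-\frac{\log_2m}{n}\Big).
\]
\end{definition}

Our main result, Theorem \ref{thm:main}, states that, with $\nu=\min(n,m/n)$,
\[
n\Big(1-\frac\xi2\Big)-4n\sqrt{\frac{\log(5\nu)}{\nu}}\;<\;R(n,m)\;\leq\; n\Big(1-\frac\xi2\Big)+1.
\]
This solves the problem asymptotically whenever $n$ and $m/n$ tend to infinity. For subexponential $m$ the answer is $(3/4+o(1))n$, so neither the dimension count nor the trivial bound $n$ gives the right constant. For square matrices we obtain $R(n,n)\leq(3/4+o(1))n$. We do not determine the correct constant when $m/n$ stays bounded.

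The paper is organized as follows. Section \ref{sec:prel} collects the known results that we use. In Section \ref{sec:linear} we compute the volume of the coamoeba of a generic linear space, which gives the upper bound. In Section \ref{sec:det} we estimate the volume of $\mathcal{A}'(D_r)$, which gives the lower bound. The last section combines the two.

\subsection{Notation}
We write $\mu$ for the Haar probability measure on any torus, $\circ$ for the entrywise product, and $[n]$ for $\{1,\dots,n\}$. Exponentials and quotients of arrays are taken entrywise, and $\log$ is the natural logarithm. For $s\in\{\pm1\}^N$ and $\theta\in\T^N$, the point $s\cdot\theta$ is obtained by adding $\pi$ to those $\theta_k$ for which $s_k=-1$. Finally,
\[
p(n,c)=2^{1-n}\sum_{j=0}^{2c-1}\binom{n-1}{j}.
\]

\section{Preliminaries}\label{sec:prel}

As $\mu$ is translation invariant, any measurable set $S\subset\T^N$ satisfies
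\begin{equation}\label{eqn:average}
\mu(S)=2^{-N}\int_{\T^N}\big|\{s\in\{\pm1\}^N\mid s\cdot\theta\in S\}\big|\,d\mu(\theta).
\end{equation}
For $S=\mathcal{A}'(V)$, the integrand is the number of open orthants that meet the real algebraic set $\{\rho\in\R^N\mid \rho\circ e^{i\theta}\in V\}$. Arguments modulo $\pi$ were used in this way for half-dimensional varieties in \cite{NP} and \cite{Mik}.

Following \cite{FJ}, we call a list of complex numbers \emph{lopsided} if it lies in a closed half-plane bounded by a line through the origin, without lying in that line. Lopsidedness describes the complement of the coamoeba of a hyperplane, see \cite[Section 3]{FJ}. In higher codimension one has to use all linear forms that vanish on the space.

\begin{lemma}\label{lem:lopsided}
Let $A\in\C^{c\times n}$ have columns $a_1,\dots,a_n$. Then $\theta\notin\mathcal{A}'(\ker A)$ if and only if there is a $y\in\C^c$ such that the numbers $\Re(y^ta_ke^{i\theta_k})$, $k\in[n]$, are nonnegative and not all zero.
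\end{lemma}

\begin{proof}
We have $\theta\in\mathcal{A}'(\ker A)$ if and only if the vectors $a_ke^{i\theta_k}\in\C^c\cong\R^{2c}$ satisfy a linear relation with strictly positive coefficients. The real linear forms on $\C^c$ are $v\mapsto\Re(y^tv)$, so the claim is Stiemke's theorem of the alternative.
\end{proof}

We will use three classical facts.

(F1) Suppose that $n\geq d$ linear forms on $\R^d$ are such that any $d$ of them are independent. Then their kernels divide $\R^d$ into exactly $2\sum_{j=0}^{d-1}\binom{n-1}{j}$ regions. This is Schl\"afli's formula, see \cite{Cov} and \cite{Wen}.

(F2) Let $X$ be a smooth submanifold of a Euclidean space. For almost every point of that space, the squared distance to it has only nondegenerate critical points on $X$ \cite[\S6]{Mil}.

(F3) A system of $K+Y$ polynomial equations on $\C^K\times\C^Y$, of bidegrees at most $(d_l,d'_l)$, has no more isolated solutions than the coefficient of $\alpha^K\beta^Y$ in $\prod_l(d_l\alpha+d'_l\beta)$. This is the bihomogeneous B\'ezout theorem \cite{MS}.

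We end the section with two numerical estimates. On $(0,1/2]$ the function $h\log 2$ is increasing and has second derivative at most $-4$. Hence
\begin{equation}\label{eqn:concave}
\big(h(x)-h(x')\big)\log2\geq2(x-x')^2,\qquad 0\leq x'\leq x\leq\tfrac12.
\end{equation}

\begin{lemma}\label{lem:entropy}
If $1\leq c\leq n/4$, then
\[
n^{-2}\,2^{-n(1-h(2c/n))}\leq p(n,c)\leq2^{-n(1-h(2c/n))}.
\]
\end{lemma}

\begin{proof}
If $n-1$ coins show at most $2c-1$ heads, then after one more toss there are at most $2c$ heads. Together with $\binom{n-1}{2c-1}=\frac{2c}{n}\binom{n}{2c}$, this gives
\[
\frac{4c}{n}\,2^{-n}\binom{n}{2c}\leq p(n,c)\leq2^{-n}\sum_{j=0}^{2c}\binom nj.
\]
Now apply the standard inequalities $\binom nk\geq2^{nh(k/n)}/(n+1)$ and $\sum_{j\leq k}\binom nj\leq2^{nh(k/n)}$, valid for $k\leq n/2$.
\end{proof}

\section{Coamoebas of linear spaces}\label{sec:linear}

Let us say that a linear subspace $L\subset\C^n$ of codimension $c$ is \emph{generic} if $L=\ker A$ for a matrix $A\in\C^{c\times n}$ all of whose maximal minors are nonzero.

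\begin{theorem}\label{thm:volume}
Let $1\leq c\leq n/2$, and let $L\subset\C^n$ be generic of codimension $c$. Then $\mu(\mathcal{A}'(L))=1-p(n,c)$.
\end{theorem}

\begin{proof}
Put $v_k=a_ke^{i\theta_k}\in\R^{2c}$, and let $J\subset[n]$ have $2c$ elements. Up to a nonzero constant, the real determinant of $(v_k)_{k\in J}$ equals the complex determinant with columns $(v_k,\overline{v_k})$. Its Laplace expansion along the first $c$ rows is
\[
\sum_{I\subset J,\,|I|=c}\pm\det(A_I)\,\overline{\det(A_{J\setminus I})}\,\prod_{k\in I}e^{i\theta_k}\prod_{k\in J\setminus I}e^{-i\theta_k}.
\]
The characters in this sum are distinct and their coefficients are nonzero. Hence, for almost every $\theta$, any $2c$ of the vectors $v_k$ are independent over $\R$.

Fix such a $\theta$. By Lemma \ref{lem:lopsided}, we have $s\cdot\theta\notin\mathcal{A}'(L)$ if and only if some nonzero real linear form $\ell$ satisfies $s_k\ell(v_k)\geq0$ for all $k$. Such a form vanishes on at most $2c-1$ of the $v_k$. These vectors are independent, so a small perturbation of $\ell$ makes all the inequalities strict. The sign vectors in question therefore correspond to the regions cut out by the hyperplanes $\{\ell\mid\ell(v_k)=0\}$. By (F1) there are $2^np(n,c)$ of them, and the theorem follows from \eqref{eqn:average}.
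\end{proof}

\begin{example}
For $c=1$ we recover the volume $n/2^{n-1}$ of the complement of the coamoeba of a hyperplane. For $n=2k+1$ and $c=k$ we find that $\mu(\mathcal{A}'(L))=2^{-2k}$. This is the theorem of Nisse and Passare \cite{NP} that the coamoeba of a generic affine $k$-plane in $(\C^*)^{2k}$ has Euclidean volume $\pi^{2k}$.
\end{example}

The volume in Theorem \ref{thm:volume} drops from nearly one to nearly zero as $c$ passes $n/4$, which is the origin of the constant $3/4$. The next proposition extends to arbitrary corank the volume argument known in corank one, cf.\ \cite{GG}.

\begin{proposition}\label{pro:upper}
If $1\leq c\leq n/2$ and $m\,p(n,c)<1$, then every $\Theta\in\T^{n\times m}$ has $\prk(\Theta)\leq n-c$.
\end{proposition}

\begin{proof}
Fix a generic $L$ of codimension $c$, and let $\theta^1,\dots,\theta^m$ be the columns of $\Theta$. For each $j$, the set of $t\in\T^n$ with $\theta^j+t\notin\mathcal{A}'(L)$ has measure $p(n,c)$. These $m$ sets cannot cover $\T^n$. Thus there are $t\in\T^n$ and $z^1,\dots,z^m\in L\cap(\C^*)^n$ with $\Arg(z^j)=\theta^j+t$. The matrix with columns $e^{-it}\circ z^j$ has argument $\Theta$ and rank at most $n-c$.
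\end{proof}

\section{Coamoebas of determinantal varieties}\label{sec:det}

For a lower bound we must take into account that the linear space may be chosen to suit $\Theta$, and that it need not be generic. We will bound the integrand in \eqref{eqn:average}. Counting sign patterns by means of critical points goes back to Warren \cite{War}, and such counts give the lower bound on the sign rank in \cite{AFR}. The general estimates lose a constant factor for each variable, which would destroy the constant we are looking for. Our equations are bilinear, and this allows us to confine the loss to the variables that describe the linear space.

Throughout this section $1\leq c\leq n\leq m$, and
\[
N=nm,\qquad K=2cn.
\]
We identify $\C^{c\times n}$ with $\R^K$, and $\R^{n\times m}$ with $\R^N$. The set
\[
\mathcal{I}=\big\{(A,M)\in\C^{c\times n}\times(\C^*)^{n\times m}\,\big\vert\,\rank A=c,\ AM=0\big\}
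\]
is an open subset of a vector bundle over the matrices $A$ of rank $c$, and hence a smooth manifold. The image of the map $\Psi\colon\mathcal{I}\to\T^{n\times m}$ given by $\Psi(A,M)=\Arg(M)$ is $\mathcal{A}'(D_{n-c})$.

\begin{definition}
We call $\Theta$ \emph{regular} if none of the $2^N$ points $s\cdot\Theta$ is a critical value of $\Psi$.
\end{definition}

By Sard's theorem almost every $\Theta$ is regular. Fix a regular $\Theta$, and consider the real bilinear map
\[
F\colon\R^K\times\R^N\to\C^{c\times m}\cong\R^{2c\times m},\qquad F(A,\rho)=A(\rho\circ e^{i\Theta}).
\]
The $j$th column of $F$ depends only on $A$ and on the $j$th column of $\rho$. For $E\subset[2c]\times[m]$ we let $F_E$ denote the components of $F$ indexed by $E$.

\begin{definition}
A sign matrix $s\in\{\pm1\}^{n\times m}$ is \emph{stable for} $E$ if there is a pair $(A,\rho)$ such that all entries of $s\circ\rho$ are positive, $F_E(A,\rho)=0$, and the linear map $F_E(A,\cdot)\colon\R^N\to\R^E$ is surjective.
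\end{definition}

\begin{lemma}\label{lem:stable}
If $s\cdot\Theta\in\mathcal{A}'(D_{n-c})$, then $s$ is stable for some $E$ with $|E|=2cm-K$.
\end{lemma}

\begin{proof}
Choose $(A,M)\in\mathcal{I}$ with $\Arg(M)=s\cdot\Theta$, and write $M=\rho\circ e^{i\Theta}$. Then $s\circ\rho$ is positive and $F(A,\rho)=0$.

As $\Theta$ is regular, $d\Psi$ has rank $N$ at $(A,M)$. The tangent vectors that leave $A$ fixed form a subspace $W=\{V\in\C^{n\times m}\mid AV=0\}$ of real codimension $K$ and real dimension $2(n-c)m$. On $W$ the differential is $V\mapsto\Im(V/M)$, and it has rank at least $N-K$. Its kernel is $e^{i\Theta}\circ\ker F(A,\cdot)$. Hence
\[
\dim\ker F(A,\cdot)\leq2(n-c)m-(N-K)=N-(2cm-K).
\]
So $F(A,\cdot)$ has $2cm-K$ linearly independent components, and we let $E$ index them.
\end{proof}

For $B\subset[n]\times[m]$, let $B_j$ be the part of $B$ in column $j$. We call $B$ \emph{admissible} if
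\begin{equation}\label{eqn:admissible}
\sum_{j=1}^m\max\big(0,\,|B_j|-(n-2c)\big)\leq2K,
\end{equation}
and we denote the number of admissible sets by $\mathcal{N}$.

\begin{lemma}\label{lem:count}
If $|E|=2cm-K$, then at most $2^K\binom{3N}{K}\,\mathcal{N}$ sign matrices are stable for $E$.
\end{lemma}

\begin{proof}
We first perturb the equations, then assign a critical point to each stable sign matrix, and finally count these points.

\underline{Part 1:} For $b\in\R^E$ and $B\subset[n]\times[m]$, put
\[
X=\{(A,\rho)\in\R^K\times\R^N\mid F_E(A,\rho)=b\},\qquad X^B=X\cap\{\rho_k=0\text{ for }k\in B\}.
\]
If $s$ is stable and $b$ is small, then $X$ contains a point at which $s\circ\rho$ is positive, by the surjectivity in the definition. There are finitely many $s$, so one neighbourhood of $b=0$ serves them all.

For $J\subset[m]$, let $E_J$ be the part of $E$ in the columns $J$. Regard $F_{E_J}$ as a function of $A$ and of the entries of $\rho$ that lie in the columns $J$ and outside $B$, the entries in $B$ being set to zero. By Sard's theorem we can choose $b$ in the above neighbourhood such that $b|_{E_J}$ is a regular value of this function for all $B$ and $J$.

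Taking $J=[m]$, we see that each nonempty $X^B$ is a manifold of dimension $K+N-|B|-|E|$, cut out transversally by its equations. Moreover, if $X^B$ is nonempty, then each of the regular values $b|_{E_J}$ is attained. Comparing the dimensions of source and target, we get
\[
2c|J|-K\leq|E_J|\leq K+\sum_{j\in J}(n-|B_j|).
\]
For $J=\{j\mid|B_j|>n-2c\}$ this is \eqref{eqn:admissible}. Thus $X^B$ is empty unless $B$ is admissible.

\underline{Part 2:} Let $q$ be half the squared distance to a point $(A_0,w)\in\R^K\times\R^N$. For almost every choice of this point, the following hold for all $B$:
\begin{itemize}
\item[(i)] the critical points of $q|_{X^B}$ are nondegenerate;
\item[(ii)] no critical point of $q|_{X^B}$ lies in $X^{B\cup\{k\}}$ with $k\notin B$.
\end{itemize}
Indeed, (i) is (F2). If (ii) fails, then $(A_0,w)$ lies in an affine normal space of $X^B$ at a point of $X^{B\cup\{k\}}$. The union of these normal spaces is a smooth image of a manifold of dimension $K+N-1$, so it has measure zero. Fix $(A_0,w)$ such that (i) and (ii) hold.

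Let $s$ be stable. The set $X\cap\{s\circ\rho\geq0\}$ is closed and nonempty, so $q$ attains its minimum there at some point $x=(A,\rho)$. Let $B$ be the set of vanishing entries of $\rho$. Then $x$ is a critical point of $q|_{X^B}$.

We claim that $x$ determines $s$. For $k\notin B$, the sign $s_k$ is that of $\rho_k$. For $k\in B$, the function $\rho_k$ is a submersion on $X^{B\setminus\{k\}}$ at $x$, with zero set $X^B$. Hence $dq=\kappa\,d\rho_k$ on the tangent space of $X^{B\setminus\{k\}}$ at $x$, for a number $\kappa$ that depends only on $x$ and $k$. By (ii) we have $\kappa\neq0$. Near $x$, the half $\{s_k\rho_k\geq0\}$ of $X^{B\setminus\{k\}}$ lies in the set over which we minimized. Therefore $s_k$ is the sign of $\kappa$, which proves the claim.

\underline{Part 3:} It remains to show that each $q|_{X^B}$ has at most $2^K\binom{3N}{K}$ critical points. Set the entries of $\rho$ in $B$ to zero, and introduce Lagrange multipliers $u\in\R^E$. The critical points are given by the system
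\begin{align*}
F_E(A,\rho)&=b,\\
\rho_k-w_k&=\partial_{\rho_k}\langle u,F_E(A,\rho)\rangle,\qquad k\notin B,\\
A-A_0&=\nabla_A\langle u,F_E(A,\rho)\rangle.
\end{align*}
The constraints are transversal and (i) holds, so the Jacobian of this system is nonsingular at each real solution. The real solutions are thus isolated among the complex ones.

Group the unknowns as $A\in\R^K$ and $(\rho,u)\in\R^Y$, where $Y=N-|B|+|E|$. As $F$ is bilinear, the first two lines consist of $Y$ equations of bidegree at most $(1,1)$, and the last line consists of $K$ equations of bidegree at most $(1,2)$. By (F3), the number of critical points is at most the coefficient of $\alpha^K\beta^Y$ in $(\alpha+\beta)^Y(\alpha+2\beta)^K$. This coefficient is at most $2^K\binom{Y+K}{K}$, and $Y+K\leq N+2cm\leq3N$.
\end{proof}

\begin{theorem}\label{thm:det}
Let $Z_1,\dots,Z_m$ be independent binomial random variables with parameters $n$ and $1/2$. Then
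\[
\mu\big(\mathcal{A}'(D_{n-c})\big)\leq\Big(\frac{5m}{c}\Big)^{4cn}\;\mathbb{P}\bigg(\sum_{j=1}^m\max(0,\,2c-Z_j)\leq4cn\bigg).
\]
\end{theorem}

\begin{proof}
If $B$ is a uniformly random subset of $[n]\times[m]$, then the numbers $n-|B_j|$ are distributed as the $Z_j$. So the probability in the statement equals $2^{-N}\mathcal{N}$. By Lemmas \ref{lem:stable} and \ref{lem:count}, for regular $\Theta$ the number of $s$ with $s\cdot\Theta\in\mathcal{A}'(D_{n-c})$ is at most
\[
\binom{2cm}{K}2^K\binom{3N}{K}\mathcal{N}\leq\Big(\frac{em}{n}\Big)^K\Big(\frac{3em}{c}\Big)^K\mathcal{N}\leq\Big(\frac{5m}{c}\Big)^{2K}\mathcal{N}.
\]
Now apply \eqref{eqn:average}.
\end{proof}

\section{The maximal phase rank}\label{sec:max}

We apply Theorem \ref{thm:det} on both sides of the critical corank $n/4$. The first application is a converse to Proposition \ref{pro:upper}, up to a factor $O(cn\log m)$ in the number of columns.

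\begin{proposition}\label{pro:threshold}
Let $1\leq c\leq n/2$ and $n\leq m$. If $m\,p(n,c)\geq20cn\log(10m)$, then $\prk(\Theta)>n-c$ for all $\Theta$ outside a set of measure at most $(10m)^{-cn}$.
\end{proposition}

\begin{proof}
Write $p=p(n,c)$, and let $Q$ be the number of $j$ with $Z_j\leq2c-1$. By requiring the last of the $n$ trials to fail, we see that each $j$ has this property with probability at least $p/2$. The event in Theorem \ref{thm:det} implies that $Q\leq4cn$, and
\[
\mathbb{P}(Q\leq4cn)\leq2^{4cn}\,\mathbb{E}\big(2^{-Q}\big)\leq2^{4cn}(1-p/4)^m\leq2^{4cn}e^{-mp/4}.
\]
Hence $\mu(\mathcal{A}'(D_{n-c}))\leq(10m)^{4cn}e^{-mp/4}\leq(10m)^{-cn}$.
\end{proof}

\begin{proposition}\label{pro:quarter}
Let $\lambda=m/n\geq1$ and $\delta=\sqrt{2\log(5\lambda)/\lambda}$. Then $\prk(\Theta)>(3/4-\delta)n$ for all $\Theta$ outside a set of measure at most $(5\lambda)^{-5n^2}$.
\end{proposition}

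\begin{proof}
We may assume that $\delta<3/4$. The function $\log(5x)/x$ decreases for $x\geq1$, so this forces $\lambda>15$, and then $\lambda\delta>8$. Let $c=\lceil(1/4+\delta)n\rceil\leq n$. The event in Theorem \ref{thm:det} implies that
\[
\sum_{j=1}^mZ_j\geq2cm-4cn\geq\frac N2+2\delta N-\frac{4N}{\lambda}\geq\frac N2+\frac32\,\delta N.
\]
The left hand side is binomial with parameters $N=\lambda n^2$ and $1/2$. By Hoeffding's inequality, the event has probability at most $\exp(-9\delta^2N/2)=(5\lambda)^{-9n^2}$.

The factor $(5m/c)^{4cn}$ increases with $c$ for $c\leq m$, so it is at most $(5\lambda)^{4n^2}$. Thus $\mu(\mathcal{A}'(D_{n-c}))\leq(5\lambda)^{-5n^2}$. Outside this coamoeba we have $\prk(\Theta)\geq n-c+1>(3/4-\delta)n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\leq m$, let $\xi$ be as in Definition \ref{dfn:xi}, and put $\nu=\min(n,m/n)$. Then every $\Theta\in\T^{n\times m}$ satisfies
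\[
\prk(\Theta)\leq n\Big(1-\frac\xi2\Big)+1,
\]
and every $\Theta$ outside a set of measure at most $10^{-n}$ satisfies
\[
\prk(\Theta)>n\Big(1-\frac\xi2\Big)-4n\sqrt{\frac{\log(5\nu)}{\nu}}.
\]
In particular, both inequalities hold for $R(n,m)$.
\end{theorem}

\begin{proof}
The upper bound is trivial if $\xi n\leq2$. Otherwise, let $c\geq1$ be the largest integer with $2c<\xi n$. As $\xi>0$ we have $m=2^{n(1-h(\xi))}$, and Lemma \ref{lem:entropy} gives
\[
m\,p(n,c)\leq2^{n(h(2c/n)-h(\xi))}<1.
\]
By Proposition \ref{pro:upper}, $\prk(\Theta)\leq n-c\leq n(1-\xi/2)+1$.

For the lower bound, put $\tau=\sqrt{\log(5n)/n}$ and $\eta=\sqrt{\log(5\nu)/\nu}$. Then $\tau\leq\eta$, and the number $\delta$ of Proposition \ref{pro:quarter} is at most $\sqrt2\,\eta$.

Assume first that $\xi\geq1/2-4\tau$. Then
\[
\frac34-\delta\geq1-\frac\xi2-2\tau-\delta\geq1-\frac\xi2-4\eta,
\]
and the claim follows from Proposition \ref{pro:quarter}.

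Assume now that $\xi<1/2-4\tau$, and let $c=\lceil(\xi+2\tau)n/2\rceil$. As $\tau\geq1/n$, we have $\xi+2\tau\leq2c/n\leq1/2$. Put $m_0=\min(m,2^n)=2^{n(1-h(\xi))}$. By Lemma \ref{lem:entropy} and \eqref{eqn:concave},
\[
m_0\,p(n,c)\geq n^{-2}\,2^{n(h(2c/n)-h(\xi))}\geq n^{-2}e^{8n\tau^2}=n^{-2}(5n)^8.
\]
On the other hand, $c\leq n/4$ and $\log(10m_0)\leq3n$, so $20cn\log(10m_0)\leq15n^3$. Thus $m_0\,p(n,c)\geq20cn\log(10m_0)$. Since $x/\log(10x)$ increases for $x\geq1$, the same inequality holds with $m$ in place of $m_0$. Proposition \ref{pro:threshold} shows that, outside a set of measure at most $10^{-n}$,
\[
\prk(\Theta)\geq n-c+1>n\Big(1-\frac\xi2\Big)-\tau n.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:threequarters}
For all $n\leq m$,
\[
R(n,m)\leq\frac{3n}{4}+\sqrt{\frac{n\log m}{8}}+1.
\]
If $n\to\infty$ with $m/n\to\infty$ and $\log m=o(n)$, then $R(n,m)=(3/4+o(1))n$. If in addition $\log m/\log n\to\infty$, then
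\[
R(n,m)=\frac{3n}{4}+(1+o(1))\sqrt{\frac{n\log m}{8}}.
\]
\end{corollary}

\begin{proof}
We have $n(1-\xi/2)=3n/4+(n/2)(1/2-\xi)$. Applying \eqref{eqn:concave} with $x=1/2$ gives $1/2-\xi\leq\sqrt{\log m/(2n)}$. When $\log m=o(n)$, the Taylor expansion of $h$ at $1/2$ shows that this is an asymptotic equality. The error term in Theorem \ref{thm:main} is $o(n)$ when $\nu\to\infty$, and it is $O(\sqrt{n\log n})$ when $m\geq n^2$. The three statements follow.
\end{proof}

\begin{example}
Any prescription of arguments for the entries of a $1000\times1000$ matrix is realized by a matrix of rank at most $780$.
\end{example}

\begin{remark}
For square matrices, the dimension count and Corollary \ref{cor:threequarters} give
\[
\Big(1-\frac1{\sqrt2}\Big)n\leq R(n,n)\leq\Big(\frac34+o(1)\Big)n.
\]
In this range the linear space has about as many parameters as the matrix has entries, and the first factor in Theorem \ref{thm:det} is no longer negligible. The correct constant remains an open problem.
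\end{remark}

\end{document}
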